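\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\BB{{\mathbb B}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\h{\mathop{\mathfrak{hol}}\nolimits}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry dimensions of complex six-spheres]{The symmetry dimensions of complex structures\\ on the six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive integer is the dimension of the automorphism group of a complex structure on $S^6$, and we find all possible Hodge numbers $h^{0,k}$ of such structures. We also prove that a compact complex manifold fibred over a curve in tori of dimension at least two, with any singular fibres, is diffeomorphic to complex manifolds with arbitrarily large automorphism groups.
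\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a compact connected complex manifold. Its biholomorphisms form a complex Lie group $\Aut(X)$, with identity component $\Aut^0(X)$, whose Lie algebra is the algebra $\h(X)$ of holomorphic vector fields on $X$. We write $h^{0,k}=\dim H^k(X,\cO_X)$, and we call $X$ a complex six-sphere if it is diffeomorphic to $S^6$.

These invariants of complex six-spheres were studied long before any example was available. A.~Gray \cite{Gy} showed that $h^{0,1}\ge1$ (see also \cite{U}). A.~Huckleberry, S.~Kebekus and T.~Peternell \cite[Corollary 1.3]{HKP} derived the bound $\dim\h(X)\le2$ from the assertion of \cite{CDP} that $X$ has no nonconstant meromorphic functions. That assertion is contradicted by the complex six-sphere $Y$ found in 2026 by L.~Alp\"oge and Claude \cite{A}, which is fibred in tori over $\PP^1$. A self-contained construction of $Y$ was given by P.~Engel \cite{E}, and further examples appear in \cite{LR}, \cite{V1}. Moreover, J.~Viaclovsky \cite{V2} used combs to produce complex six-spheres with arbitrarily large $h^{0,1}$ and $h^{0,2}$. The search for bounds thus gives way to the following question:

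\begin{problem}\label{prob}
Which positive integers occur as $\dim\h(X)$, and which Hodge numbers $h^{0,k}$ occur, as $X$ ranges over all complex six-spheres?
\end{problem}

Our main result is:

\begin{theorem}\label{main}
For every integer $d\ge1$ there is a complex six-sphere $X_d$ with
$$
\Aut^0(X_d)\simeq\CC^*\times\CC^{d-1},\qquad h^{0,1}(X_d)=d.
$$
\end{theorem}

\noindent It solves Problem \ref{prob} and has a counterpart for projective space:

\begin{corollary}\label{cor}
{\rm (i)} Every positive integer occurs as $\dim\h(X)$ for a complex six-sphere $X$.

{\rm (ii)} The triples $(h^{0,1},h^{0,2},h^{0,3})$ of complex six-spheres are exactly the triples $(d,d-1,0)$ with $d\ge1$.

{\rm (iii)} Every nonnegative integer occurs as $\dim\h(X)$ for a non-K\"ahler complex manifold $X$ diffeomorphic to $\CC\PP^3$.
\end{corollary}

We also show that the absence of a bound holds for torus fibrations in general.

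\begin{theorem}\label{general}
Let $f:X\to C$ be a holomorphic map of a compact connected complex manifold onto a Riemann surface. Suppose that all but finitely many fibres are complex tori of dimension $g\ge2$. Then for every $N$ there is a complex manifold diffeomorphic to $X$ with $N$ linearly independent commuting holomorphic vector fields.
\end{theorem}

\noindent Nothing is assumed here about the singular fibres, and $X$ need not be K\"ahler.

The closest earlier work is \cite{V2}. The use of combs on $S^6$ is due to that paper, and we claim no novelty for mere unboundedness on $S^6$. However, rational curves attached to the period map of $Y$ over regular values yield only odd $d$ (see Remark \ref{parity}). We obtain the even values by attaching one third of a rational curve at the triple fibre of $Y$, and we reach every $d$, including the small ones, by solving a linear Mittag-Leffler problem. To our knowledge, the even values, the resulting complete lists, and Theorem \ref{general} are new. The rational curves we use are twistor lines, whose application to smooth torus bundles goes back to A.~Blanchard \cite{Bl} and A.~Sommese \cite{S} (see also \cite[Section 7]{C}). Theorem \ref{main} relies on the construction of $Y$ in \cite{A}, \cite{E}, which we recall below, whereas Theorem \ref{general} is independent of it. All the manifolds $X_d$ carry a $\CC^*$-action, and we do not treat complex six-spheres without holomorphic vector fields.

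\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{sect1}

Let $\Lambda$ be a local system of lattices of rank $2g$ on a complex manifold. The holomorphic bundle $V=\Hom(\Lambda,\cO)$ has a fibrewise complex conjugation. Call a $g$-dimensional subspace $H$ of a fibre of $V$ {\it admissible} if $H\cap\overline H=0$. A holomorphic subbundle $H\subset V$ with admissible fibres defines a holomorphic family of tori $T(H)=H^*/\Lambda$. Its bundle of fibrewise holomorphic 1-forms is $H$, and the first direct image of its structure sheaf is $V/H$. Evaluation identifies $\Lambda_\RR=\Lambda\otimes\RR$ with $H^*$, so there is a canonical diffeomorphism
\begin{equation}\label{real}
T(H)\simeq\Lambda_\RR/\Lambda,
\end{equation}
whose right-hand side does not depend on $H$.

If $h_1,\dots,h_g$ is a basis of an admissible subspace and $(\lambda,\mu)\in\CC^2\setminus\{0\}$, then
\begin{equation}\label{twistor}
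\lambda h_1+\mu\overline h_2,\quad \lambda h_2-\mu\overline h_1,\quad h_3,\ \dots,\ h_g
\end{equation}
is again a basis of an admissible subspace. Indeed, the first vector and the conjugate of the second are obtained from $h_1,\overline h_2$ by a matrix with determinant $|\lambda|^2+|\mu|^2$. These subspaces form a smooth rational curve, called a {\it twistor line}.

\medskip
\noindent{\bf The initial six-sphere.} By \cite[Sections 2, 3 and Theorem 4.1]{E}, there is a complex six-sphere $Y$ with a holomorphic map onto $\PP^1$ of the following form.

\smallskip
(a) Over $U=\PP^1\setminus\{0,1,\infty\}$ one has $Y=T(H)$ with $g=2$. There are a global section $\delta$ of $\Lambda$ and a surjection $\psi:\Lambda\to\ZZ$ with $\psi(\delta)=0$. The covering $H^*/\ker\psi$ is an extension, by $\CC\delta/\ZZ\delta\simeq\CC^*$, of the family of elliptic curves
\begin{equation}\label{weier}
S_t:\quad y^2=x^3-3t^3(t-1)x+2t^4(t-1)^2 .
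\end{equation}
The monodromy of $S_t$ about $0$ has order 3.

\smallskip
(b) Put $n=3$, $t=s^3$ near $0$, and $n=4$, $t-1=s^4$ near $1$. The pull-backs of $\Lambda$ and $H$ extend over the $s$-disc, with $H$ admissible also at $s=0$. The deck transformation $s\mapsto e^{2\pi i/n}s$ lifts to an automorphism $\rho$ of $\Lambda$, $V$, $H$ and $T(H)$. There is a $\rho$-invariant $v\in\Lambda$ such that $\xi\mapsto\rho\xi+v/n$ generates a free action of $\ZZ_n$ on $T(H)$, and $Y$ is locally the quotient. It is glued to the family in (a) by translation by
\begin{equation}\label{glue}
\frac{\log s}{2\pi i}\,v,
\end{equation}
which conjugates $\rho$ to $\rho+v/n$ over the punctured disc.

\smallskip
(c) For a local coordinate $q$ at $\infty$, the fibre over $q\ne0$ is
$$
\CC^2/(\ZZ^2+Z(q)\ZZ^2),\qquad Z(q)=\frac{\log q}{2\pi i}\,I+A(q),
$$
where the matrix $A$ is holomorphic at $q=0$. Let $z_1,z_2$ be the coordinates in $\CC^2$ and $w_j=e^{2\pi iz_j}$. Let $a_1,a_2,b_1,b_2$ be the basis of $\Lambda$ given by the columns of $(I,Z)$, and $a^1,a^2,b^1,b^2$ the dual basis. Up to sign, $\delta=a_2$ and $\psi=b^2$, and $w_1$ is the Tate coordinate on $S_t=\CC^*/q^{\ZZ}$. Triangulate $\RR^2$ periodically by cutting each unit square along a diagonal. The cone over this triangulation defines a smooth toric threefold ${\mathcal M}$, locally of finite type, with torus coordinates $w_1,w_2,q$. Near $\infty$, the manifold $Y$ is the quotient of $\{|q|<r\}\subset{\mathcal M}$ by the action of $\ZZ^2$ extending $z\mapsto z+Z(q)\nu$, $\nu\in\ZZ^2$.

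\smallskip
We take the three discs to have disjoint closures, and $r<1$ so small that
\begin{equation}\label{bound}
4\pi\|\Im A(q)\|<|\log r|\quad\hbox{for } |q|\le r.
\end{equation}
The construction in (c), which is due to D.~Mumford \cite{M}, works for every holomorphic $A$ satisfying \eqref{bound}, also in the presence of parameters. To see this, set $\ell=(\log|w_1|,\log|w_2|)/\log|q|$ for $0<|q|<r$. In the chart $\CC^3$ of ${\mathcal M}$ attached to a triangle with vertices $p_0,p_1,p_2$ we have
$$
q=u_0u_1u_2,\qquad \ell=\sum_j\frac{\log|u_j|}{\log|q|}\,p_j .
$$
Hence $\ell$ is locally bounded near $\{q=0\}$, and the preimage of the triangle lies in the closed unit polydisc. An element $\nu$ changes $\ell$ by $(I-2\pi\Im A/\log|q|)\nu$, and by \eqref{bound} this matrix is within $1/2$ of $I$. As $\{q\ne0\}$ is dense, the action is properly discontinuous, and therefore free. Finitely many closed unit polydiscs meet every orbit with $q\ne 0$, so by density the quotient is proper over the $q$-disc. All these estimates are uniform in parameters.

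\medskip
\noindent{\bf Changing the periods.} By an {\it orbibundle} we mean a holomorphic vector bundle on $\PP^1\setminus\{0,1\}$ together with equivariant extensions of its pull-backs to the two $s$-discs. Its sections near $0$ and $1$ are the invariant sections on these discs. This gives an exact functor to locally free sheaves on $\PP^1$, and cohomology will refer to these sheaves. A divisor $D$ with coefficients in $\frac13\ZZ$ at $0$, in $\frac14\ZZ$ at $1$, and in $\ZZ$ elsewhere defines an orbibundle $\cO(D)$, whose sheaf of sections is $\cO_{\PP^1}(\lfloor D\rfloor)$.

Extend $V$ over $\infty$ by the single-valued frame
$$
\alpha^j=a^j+\frac{\log q}{2\pi i}\,b^j,\qquad b^j\qquad(j=1,2).
$$
Then $H\subset V$ are orbibundles, and near $\infty$ a frame of $H$ is $dz_j=\alpha^j+\sum_kA_{jk}b^k$. The orientation of the fibres trivializes $\det V$.

Call a suborbibundle $H'\subset V$ of rank 2 {\it good} if it is admissible over $U$ and over both $s$-discs, and if for $|q|\le r$ it is spanned by $\alpha^j+\sum_kA'_{jk}b^k$ with $A'$ satisfying \eqref{bound}. For a good $H'$ we repeat the gluing in (b), (c) with $H',A'$ in place of $H,A$ and with the same vectors $v$. The actions in (b) are holomorphic since $H'$ is invariant, and they remain free since under \eqref{real} they do not change. The product in \eqref{glue} is now taken in $(H')^*$. We obtain a compact complex threefold $X=X(H')$ and a holomorphic map $f:X\to\PP^1$ with connected fibres and critical values $0,1,\infty$. We claim that
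\begin{equation}\label{cohom}
\h(X)=H^0((H')^*),\qquad H^1(X,\cO_X)=H^0(V/H').
\end{equation}

A holomorphic vector field on $X$ descends to $\PP^1$. The induced flow fixes the three critical values, so the field is tangent to the fibres. Over $U$ such fields are the sections of $(H')^*$. Near $0$ and $1$ they are the invariant sections on the $s$-disc, because the action in (b) is free and translations act trivially on $(H')^*$. Near $\infty$, the fields $\partial/\partial z_j=2\pi iw_j\,\partial/\partial w_j$ extend to ${\mathcal M}$ and are independent at a general point of $\{q=0\}$. Thus $\sum c_j(q)\,\partial/\partial z_j$ extends exactly when the $c_j$ are holomorphic at $0$. This proves the first identity.

For the second one, by the Leray spectral sequence it suffices to identify $R^1f_*\cO_X$ with the sheaf of sections of $V/H'$. This is known over $U$ and follows near $0$ and $1$ by taking invariants. The fibre over $\infty$ is $W=\widetilde W/\ZZ^2$, where $\widetilde W=\{q=0\}\subset{\mathcal M}$ is a reduced divisor with simple normal crossings. The closed strata of $\widetilde W$ are smooth complete toric varieties, so their structure sheaves have no higher cohomology, and the dual complex is $\RR^2$. The Mayer--Vietoris resolution therefore gives $H^0(\widetilde W,\cO)=\CC$ and $H^1(\widetilde W,\cO)=0$. Hence $H^1(W,\cO_W)=\Hom(\ZZ^2,\CC)$, with basis $b^1,b^2$. By Grauert's base change theorem, $b^1,b^2$ form a frame of $R^1f_*\cO_X$ near $\infty$. They also form a frame of $V/H'$, and \eqref{cohom} follows.

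Next, $\delta$ and $\psi$ define nowhere vanishing sections of $(H')^*$ and $V/H'$, respectively. Away from $\infty$ this holds because they are real and nonzero and $H'$ is admissible, and at $\infty$ it is seen from the frames. As $\det V$ is trivial, we get exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\to\cO\to(H')^*\to(\det H')^{-1}\to0,\\
0\to\cO\to V/H'\to(\det H')^{-1}\to0.
\end{gathered}
\end{equation}
Since $H^1(\PP^1,\cO)=0$, we conclude that
\begin{equation}\label{count}
\dim\h(X)=h^{0,1}(X)=1+\dim H^0((\det H')^{-1}).
\end{equation}

The algebra $\h(X)$ acts by translations on the smooth fibres, so it is abelian, and the kernel of its exponential map consists of global sections of $\Lambda$ over $U$. Such a section is invariant under the monodromy at $\infty$, hence lies in $\ZZ a_1+\ZZ a_2\subset\ker\psi$. Its image in $\ker\psi/\ZZ\delta=H_1(S_t,\ZZ)$ is fixed by an element of order 3 of $SL_2(\ZZ)$ and thus vanishes. Therefore the kernel is $\ZZ\delta$, and
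\begin{equation}\label{group}
\Aut^0(X)\simeq\h(X)/\ZZ\delta .
\end{equation}

\medskip
\noindent{\bf A vanishing statement.} We now compute $L=\det H$. By \eqref{seq}, $L$ is the bundle of forms in $H$ that vanish on $\delta$, which by (a) is the bundle of holomorphic 1-forms on $S_t$. On an $s$-disc, a generator of $L$ cannot vanish on $\ker\psi$ at $s=0$, since $\psi\notin H$. So its periods on $S_t$ are holomorphic in $s$ and not both zero at $s=0$, that is, it generates the 1-forms of the smooth model of \eqref{weier}. At $\infty$, a generator of $L$ is the Tate form $dz_1$.

At $0$, $1$, $\infty$, respectively, substitute
$$
(x,y)=(s^4x',s^6y'),\qquad (s^2x',s^3y'),\qquad (t^2x',t^3y').
$$
The central fibres of \eqref{weier} become the smooth cubics $y'^2=x'^3+2$ and $y'^2=x'^3-3x'$ and the nodal cubic $y'^2=x'^3-3x'+2$. In each case $dx'/y'$ generates $L$, and $dx/y$ equals this generator times $s^{-2}$, $s^{-1}$, $t^{-1}$, respectively. Hence
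\begin{equation}\label{L}
L\simeq\cO\bigl([\infty]-\tfrac23[0]-\tfrac14[1]\bigr).
\end{equation}
By \eqref{seq}, the orbibundle $\Hom(H,V)$ has a filtration whose quotients are among $L$, $\cO$, $L^{-1}$, $L^{-2}$. By \eqref{L}, their sheaves of sections have degrees $-1,0,-1,-1$. It follows that
\begin{equation}\label{vanish}
H^1(\Hom(H,V))=0.
\end{equation}

\medskip
\noindent{\bf The manifolds $X_d$.} Formulas \eqref{count}--\eqref{L} show that we can take $X_1=Y$. For $d\ge2$ we choose a point $c$, a local coordinate $s$ centered at $c$, an integer $k\ge1$, a divisor $D$, and a basis $h_1,h_2$ of the fibre of $H$ at $s=0$. In both cases below, $J$ denotes the linear map from this fibre to that of $V$ given by
$$
Jh_1=\overline h_2,\qquad Jh_2=-\overline h_1 .
$$

If $d=2m+1$, let $c$ be any point outside the three closed discs, let $k=m$ and $D=m[c]$, and choose $s$, $h_1$, $h_2$ arbitrarily.

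If $d=2m+2$, let $c=0$, $t=s^3$, $k=3m+1$ and $D=(m+\frac13)[0]$. Put $\zeta=e^{2\pi i/3}$. The form $dx/y=s^{-2}dx'/y'$ is invariant, so $\rho$ acts on the fibre of $L$ at $s=0$ by $\zeta^{-2}=\zeta$. It acts trivially on the fibre of $H/L\simeq\cO$. Choose the basis so that $\rho h_1=\zeta h_1$ and $\rho h_2=h_2$. As $\rho$ commutes with conjugation,
$$
\rho J\rho^{-1}=\zeta^{-1}J=\zeta^{-k}J.
$$
Therefore, averaging over $\ZZ_3$ a local meromorphic section of $\Hom(H,V)$ with leading term $s^{-k}J$ gives an invariant section with the same leading term.

In either case, \eqref{vanish} yields a global meromorphic section $\phi$ of $\Hom(H,V)$, holomorphic away from $c$, such that $\phi=s^{-k}\Phi(s)$ near $c$ with $\Phi$ holomorphic and $\Phi(0)=J$. Let $\iota:H\to V$ be the inclusion, and consider the holomorphic map of orbibundles
$$
\iota+\eps\phi:\ H(-D)\to V.
$$
We claim that for small $\eps\ne0$ it is fibrewise injective and its image $H_\eps$ is good.

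By \eqref{twistor}, the map $\lambda\iota(0)+\mu\Phi(0)$ is injective with admissible image for every $[\lambda:\mu]\in\PP^1$. Since $\PP^1$ is compact, there is $s_0>0$ such that the same holds for $\lambda\iota(s)+\mu\Phi(s)$ for all $[\lambda:\mu]$ and all $|s|<s_0$. In a local frame of $H(-D)$ our map is $s^k\iota(s)+\eps\Phi(s)$. This proves the claim on $\{|s|<s_0\}$ for every $\eps\ne0$. On the compact complement of this neighborhood, $\iota+\eps\phi$ tends uniformly to $\iota$, so it is injective for small $\eps$. For $|q|\le r$ its image is given by a matrix $A_\eps$, holomorphic in $(q,\eps)$, with $A_0=A$. Thus \eqref{bound} persists, and it implies admissibility for $0<|q|\le r$, since $\Im Z$ is then invertible. On the remaining compact set, admissibility persists because it is an open condition. The claim follows.

Set $H_0=H$. We show that $X(H_\eps)$ is diffeomorphic to $Y$. Cover $\PP^1$ by the three discs and the complement $U'$ of slightly smaller closed discs. By \eqref{real}, the parts of $X(H_\eps)$ over $U'$ and over the discs about $0$ and $1$ are smooth manifolds independent of $\eps$. The parts over the disc about $\infty$ form a holomorphic family, $\eps=0$ included. These pieces are glued over three annuli whose closures do not contain $c$. There $H_\eps$ depends holomorphically on $\eps$, also at $\eps=0$, so the gluing maps depend smoothly on $\eps$. Hence the $X(H_\eps)$ are the fibres of a proper $C^\infty$-submersion onto a disc, and Ehresmann's theorem applies.

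Finally, put $X_d=X(H_\eps)$ for a small $\eps\ne0$. Since $H_\eps\simeq H(-D)$, formula \eqref{L} gives
$$
(\det H_\eps)^{-1}\simeq\cO\bigl(2D-[\infty]+\tfrac23[0]+\tfrac14[1]\bigr).
$$
The sheaf of sections has degree $2m-1$ if $d=2m+1$, and degree $\lfloor2m+\frac43\rfloor-1=2m$ if $d=2m+2$. In both cases the degree is $d-2$, so the space of sections has dimension $d-1$. The theorem now follows from \eqref{count} and \eqref{group}.\qed

\begin{remark}\label{parity}
Along a rational curve of admissible subspaces of a fixed fibre of $V$, the tautological bundle is trivial as a real bundle, so its degree is even. Attaching such curves to the period map of $Y$ over points of $U$ therefore changes the degree of $\det H$ by an even integer, and the number in \eqref{count} stays odd. This is why the pole is placed at a multiple fibre when $d$ is even.
\end{remark}

We turn to Corollary \ref{cor}. Part (i) is immediate. On any complex six-sphere, a holomorphic 3-form $\omega$ is closed, hence exact, so $\int\omega\wedge\overline\omega=0$ and $\omega=0$. Thus $h^{0,3}=0$ by Serre duality. The Riemann--Roch formula gives $\chi(\cO)=c_1c_2/24=0$, that is, $h^{0,1}=h^{0,2}+1$. These are the restrictions known from \cite{Gy}, and Theorem \ref{main} shows that there are no others, which proves (ii).

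For (iii), let $d\ge2$ and blow up $X_d$ at a point $p$ of a smooth fibre. As in \cite{HKP}, the resulting manifold is diffeomorphic to $\CC\PP^3$. It is not K\"ahler, since $b_1=0$ and $h^{0,1}=d$. Its holomorphic vector fields are the lifts of those on $X_d$ that vanish at $p$. As $d-2\ge0$, the first sequence in \eqref{seq} shows that $H_\eps^*$ is generated over $U$ by global sections. Hence these fields form a space of dimension $d-2$.\qed

\begin{remark}
The last argument shows that for $d\ge2$ the general orbit of $\Aut^0(X_d)$ is a fibre of $f$. So the examples are compatible with the main statement of \cite{HKP}, that the automorphism group of a complex six-sphere has no open orbit.
\end{remark}

\section{Proof of Theorem \ref{general}}\label{sect2}

In the absence of explicit models for the singular fibres, we use two standard facts from deformation theory.

\smallskip
(A) Every compact complex space has a proper flat deformation over a complex space $S$ that locally induces all its deformations \cite{Gr}. After shrinking $S$, it is versal at every point of $S$ \cite{Bi}. In particular, at a point whose fibre is a torus, $S$ is smooth and the local period map to the manifold of admissible subspaces is a submersion.

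\smallskip
(B) Let $\Gamma$ be a compact nodal curve with smooth components in a complex manifold, and let $N_\Gamma$ be its normal bundle. If $H^1(N_\Gamma)=0$, then every section of $N_\Gamma$ is tangent to a one-parameter deformation of $\Gamma$ \cite[Section I.2]{K}. The restriction of $N_\Gamma$ to a component is the sheaf of normal fields of that component having at most simple poles at the nodes, in the directions of the other branches. A section smooths a node to first order exactly when it has a pole there \cite[Lemma 2.6]{GHS}. These infinitesimal statements apply to the Douady space just as to the Hilbert scheme.

\smallskip
Choose a nonempty finite set $\Sigma\subset C$ outside which $f$ is a smooth family of tori, and let $\Lambda$ be the local system of their first homology groups. Let ${\mathcal P}\to C\setminus\Sigma$ be the bundle of admissible subspaces of $V$. Its fibres are open subsets of a Grassmannian of dimension $g^2$. Denote by ${\mathcal E}$ the dual of the tautological bundle on ${\mathcal P}$, and by ${\mathcal T}={\mathcal E}/\Lambda$ the tautological family of tori. The periods of $f$ define a section $\sigma_0$ of ${\mathcal P}$. We first extend these objects across $\Sigma$.

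\medskip
\noindent{\bf A family near a singular fibre.} Let $\Delta$ be a small disc with coordinate $t$ centered at a point of $\Sigma$. Apply (A) to the central fibre, with its possibly nonreduced structure. Since $f$ is flat, $X|_\Delta$ is induced by an arc $\gamma:\Delta\to S$, and $S$ is smooth at $\gamma(t)$ for $t\ne0$. The arc lifts to a resolution of $S_{\rm red}$ that is an isomorphism over the smooth locus. Pulling back the family and shrinking $\Delta$, we may thus assume that $S$ is open in a vector space, that $\gamma(\Delta)$ is relatively compact in $S$, and that the period map is a submersion at $\gamma(t)$ for $t\ne0$.

Fix $t_0\ne0$ in $\Delta$. Choose a linear map $\beta$ from $\CC^{g^2}$ to this vector space such that the periods at $\gamma(t_0)+\beta(u)$ depend locally biholomorphically on $u$ near $0$. For a small ball $\BB\subset\CC^{g^2}$, pull back the family by $(t,u)\mapsto\gamma(t)+\beta(u)$. This gives a proper flat map
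$$
\pi:{\mathcal Y}_\Delta\to\Delta\times\BB
$$
that restricts to $X|_\Delta$ over $u=0$. As $X|_\Delta$ is smooth, after shrinking ${\mathcal Y}_\Delta$ is a manifold and ${\mathcal Y}_\Delta\to\BB$ is a submersion. The sheaf $\pi_*\ker d\pi$ is coherent. By Cartan's Theorem A, there are holomorphic vector fields $\xi_1,\dots,\xi_g$ on ${\mathcal Y}_\Delta$, annihilated by $d\pi$, that form a basis of the vector fields on the torus over $(t_0,0)$.

Both conditions imposed at $t_0$ hold outside a discrete subset of the punctured disc. Choose a closed annulus $\{r_1\le|t|\le r_2\}$ avoiding this subset, denote its interior by $\Omega$, and replace $\Delta$ by $\{|t|<r_2\}$. After shrinking $\BB$, the map $\pi$ is a smooth family of tori over $\Omega\times\BB$, its period map is an open embedding $\Omega\times\BB\to{\mathcal P}|_\Omega$, and the $\xi_j$ form a frame of ${\mathcal E}$ there.

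\medskip
\noindent{\bf Gluing.} Do this at each point of $\Sigma$, using discs with disjoint closures, and let $C'$ be the complement in $C$ of the discs $\{|t|\le r_1\}$. Glue the sets $\Delta\times\BB$ to ${\mathcal P}|_{C'}$ by the above embeddings. We obtain a complex manifold $P$ with a submersion onto $C$. It is Hausdorff, since two points that do not lie in a common piece have different images in $C$. The section $\sigma_0$ extends to $C$ by $u=0$, and ${\mathcal E}$ extends to a vector bundle on $P$ by the frames $\xi_j$.

The families can be glued as well. A smooth family of tori is a torsor under the sheaf of holomorphic sections of the associated family ${\mathcal E}/\Lambda$. Over a Stein manifold with the homotopy type of a graph this torsor is trivial, because $H^1({\mathcal E})=H^2(\Lambda)=0$. Hence $X|_{C'}\simeq\sigma_0^*{\mathcal T}$, and ${\mathcal Y}_\Delta\simeq{\mathcal T}$ over $\Omega\times\BB$. Over $\Omega\times\{0\}$ these identifications differ by translation by a section of ${\mathcal T}$. That section extends to $\Omega\times\BB$. Indeed, on both spaces we have the exact sequence
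$$
H^0({\mathcal E})\to H^0({\mathcal E}/\Lambda)\to H^1(\Lambda)\to0,
$$
and restriction is surjective on the first term and bijective on the third. So we can make the identifications agree. Gluing now gives a proper holomorphic map of complex manifolds $\pi:{\mathcal Y}\to P$, transverse to $\sigma_0$, with $\sigma_0^*{\mathcal Y}=X$.

For any holomorphic section $\sigma$ of $P$ transverse to $\pi$, the space $\sigma^*{\mathcal Y}$ is a compact complex manifold. Sections of $\sigma^*{\mathcal E}$ define holomorphic vector fields on it, by translations over $C'$ and by the $\xi_j$ over the discs. Thus $H^0(C,\sigma^*{\mathcal E})$ embeds in $\h(\sigma^*{\mathcal Y})$ as an abelian subalgebra.

\medskip
\noindent{\bf Raising the degree.} We use the comb argument of \cite{GHS}. Fix a disc $O\subset C$ whose closure misses the closures of the discs $\Delta$. Choose distinct points $c_1,\dots,c_m\in O$ and twistor lines $R_j\subset P_{c_j}$ through $\sigma_0(c_j)$, and set
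$$
\Gamma=\sigma_0(C)\cup R_1\cup\dots\cup R_m .
$$
By \eqref{twistor}, $\deg{\mathcal E}|_{R_j}=2$. The normal bundle of $R_j$ is globally generated, since $P|_O$ is the product of $O$ and an open subset of a Grassmannian. The tangent vectors of the twistor lines through an admissible subspace $H$ span the whole tangent space $H^*\otimes\overline H$. Indeed, their span is nonzero and invariant under $GL(H)$, and this representation of the real Lie group $GL(H)$ is irreducible.

Let $F$ be the normal bundle of $\sigma_0(C)$, and let $F'$ be the restriction of $N_\Gamma$ to this component. Fix a line bundle $M$ on $C$ of degree $g_C+1$, where $g_C$ is the genus. By (B) and Serre duality, $H^1(F'\otimes M^{-1})$ is dual to the space of sections of $F^*\otimes M\otimes K_C$ that annihilate the direction of $R_j$ at $c_j$ for every $j$. While this space is nonzero, one more suitably chosen line lowers its dimension. So for every large $m$ we can arrange that it vanishes. For each $c\in C$ the bundle $M(-c)$ has a nonzero section, whence $H^1(F'(-c))=0$. Therefore $F'$ is globally generated and $H^1(F')=0$.

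Each $N_\Gamma|_{R_j}$ contains a globally generated subsheaf of full rank, so it is a sum of line bundles of nonnegative degrees. The exact sequence
$$
0\to\bigoplus_jN_\Gamma|_{R_j}\otimes\cO_{R_j}(-1)\to N_\Gamma\to F'\to0
$$
then shows that $H^1(N_\Gamma)=0$ and that $H^0(N_\Gamma)\to H^0(F')$ is onto. A general section of $F'$ has a pole at every node. By (B), $\Gamma$ deforms to smooth connected curves $\Gamma_\eps$, $\eps\ne0$. They have degree one over $C$, so they are the images of sections $\sigma_\eps$, and
\begin{equation}\label{degree}
\deg\sigma_\eps^*{\mathcal E}=\deg\sigma_0^*{\mathcal E}+2m .
\end{equation}

Away from the points $c_j$, the section $\sigma_\eps$ depends holomorphically on $\eps$, also at $\eps=0$. As $\pi$ is a submersion over $C'$, it follows that $\sigma_\eps$ is transverse to $\pi$ for small $\eps$. Over $C'$ all the manifolds $\sigma_\eps^*{\mathcal Y}$ are identified with $\Lambda_\RR/\Lambda$ by \eqref{real}, and over the discs $\Delta$ they form a holomorphic family of manifolds. As in Section \ref{sect1}, Ehresmann's theorem shows that $\sigma_\eps^*{\mathcal Y}$ is diffeomorphic to $X$. By \eqref{degree} and the Riemann--Roch theorem,
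$$
\dim H^0(C,\sigma_\eps^*{\mathcal E})\ge\deg\sigma_0^*{\mathcal E}+2m+g(1-g_C),
$$
which exceeds $N$ for large $m$.\qed

\begin{remark}
Theorem \ref{general} applies, for instance, to smooth fibre products of two relatively minimal rational elliptic surfaces with section. These are Calabi--Yau threefolds and have no nonzero holomorphic vector fields. The assumption $g\ge2$ cannot be dropped: every complex surface diffeomorphic to an elliptic K3 surface is again a K3 surface \cite{FM}, and so has $\h=0$.
\end{remark}

\end{document}
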